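\documentclass{amsart}
\usepackage{amssymb}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\Ts}{\mathfrak{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\SL}{SL}

\title[Real cubings and graph towers]{Real Cubings, Limit Groups and Graph Towers:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casals-Ruiz and Kazachkov characterised the finitely generated groups acting essentially freely and co-specially on real cubings as the subgroups of graph towers. We give a short proof which quotes neither Makanin--Razborov diagrams nor the Rips machine. It rests on a dimension argument in a linear representation, and it shows that one kind of floor is enough: every limit group over a partially commutative group embeds into an iterated extension of centralisers of irreducible elements.
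\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of limit groups depends on one structure theorem: a limit group embeds into a tower built from a free group by a few explicit operations. Kharlampovich and Miasnikov \cite{KM} derived it from the process of Makanin and Razborov \cite{Mak,Raz}, and Sela \cite{Sela} approached it through Rips' theory of actions on real trees; see also \cite{CG}. Casals-Ruiz and Kazachkov \cite{CK} extended the theorem to partially commutative (right-angled Artin) groups, with real cubings in place of real trees and graph towers in place of towers. Their proof, the only one known to us, starts from the diagrams constructed in the memoir \cite{CKpc} and determines the groups that occur along each kind of infinite branch of the process.

Our aim is to give a short, self-contained proof of their main result \cite[Theorem 10.3]{CK}, in the following sharper form.

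\begin{thm}\label{thm:main}
For a non-trivial finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ acts essentially freely and co-specially on a real cubing;
\item $G$ is a limit group over a finitely generated partially commutative group $\GG$;
\item $G$ is a subgroup of a graph tower over such a group $\GG$ in which every floor extends the centraliser of one irreducible element {\rm(}Definition \ref{defn:exp}{\rm)};
\item $G$ is a subgroup of a graph tower which is discriminated by such a group $\GG$.
\end{enumerate}
The same $\GG$ can be used in {\rm(2)}, {\rm(3)} and {\rm(4)}.
\end{thm}

Condition (3) was known when $\GG$ is free \cite{KM} and, as a consequence of \cite{CK}, when $\GG$ is coherent \cite{CDK}.

The statement in \cite{CK} does not mention discrimination in (4), but it is implicit there. The amalgamated subgroups are described by means of a discriminating family, and the passage from towers to actions is established only for the towers constructed from limit groups, by showing that these are discriminated. We make the condition explicit because the formal definition admits degenerate towers for which the implication is false (Example \ref{expl:klein}). No weaker condition would do, since a tower is a finitely generated subgroup of itself. We do not investigate which towers with surface floors satisfy it; for the towers in (3) it is proved, not assumed. The trivial group is excluded because the actions have no global fixed point. Finally, \cite{CK} adds that the embedding can be computed. This is not part of the theorem, and we do not prove it.

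The idea of the proof is as follows. Homomorphisms to $\GG$ lift to solutions of word equations. Since $\GG$ is linear, a solution with values in a tower has a Zariski closure, which is irreducible. The maximal closures, which we call \emph{sheets}, are invariant under all Dehn twists, for otherwise one more floor would raise the dimension. It therefore suffices to show that finitely many sheets contain all solutions. If they do not, we take the shortest solutions which escape and shorten them by twists. At no point do we need to identify a coordinate group or to prove that a surface floor is discriminated.

Several ingredients are borrowed, although we prove what we use of them. The normal form of Lemma \ref{lem:nf} is due to Diekert and Muscholl \cite{DM}. Lemma \ref{lem:powers} refines the big powers argument of Baumslag \cite{Ba}, known for irreducible elements from \cite{CK1}, and parametric exponents go back to Lyndon \cite{Ly}. The transformation in Section \ref{sec:general}, its complexity and its length count are Makanin's \cite{Mak}. The Noetherian induction, the elimination of variables and the graph in the periodic case follow Razborov \cite{Raz}. Arguing with shortest solutions is the method of these authors and of Rips and Sela \cite{RS}; Fioravanti \cite{Fi} has a version for automorphisms of special groups. The dimension argument imitates the proof that connected algebraic subgroups generate a closed group. What we believe to be new is its use here, together with the treatment of all periodic words and all words in smaller alphabets as coefficients, which replaces the analysis of tribes in \cite{CK}.

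\subsection*{Organization of the paper}
Sections \ref{sec:pc} and \ref{sec:ag} contain preliminaries. Section \ref{sec:cub} reduces actions to limit groups, and Section \ref{sec:towers} constructs the towers. Sheets are introduced in Section \ref{sec:sheets}, and their finiteness is proved in Section \ref{sec:short}. The main theorem is deduced in Section \ref{sec:end}.

\section{Partially commutative groups}\label{sec:pc}

Let $\GG$ be a partially commutative group with a finite set $A$ of canonical generators. The \emph{alphabet} of a word is the set of generators occurring in it. For $S\subseteq A$, put $\GG_S=\langle S\rangle$, and let $S^\perp$ be the set of generators outside $S$ that commute with all of $S$. A subgroup $P=g\GG_Sg^{-1}$ is called \emph{parabolic}, and $P^\perp=g\GG_{S^\perp}g^{-1}$.

A non-trivial element is \emph{irreducible} if the alphabet of its cyclic reduction spans a connected subgraph of the non-commutation graph. Splitting this alphabet into components writes any element as a product of commuting irreducible elements, its \emph{blocks}. We use the following standard facts, see \cite{Ser} and \cite[Section 3]{AM}.
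\begin{itemize}
\item[(P1)] Roots are unique. An element commutes with $z$ if and only if it commutes with every block of $z$. If $z_1\in P$ and $z_2\in P^\perp$, then the blocks of $z_1z_2$ are those of $z_1$, which lie in $P$, and those of $z_2$, which lie in $P^\perp$.
\item[(P2)] The normaliser of a parabolic subgroup $P$ is $P\times P^\perp$.
\item[(P3)] The intersection of two parabolic subgroups is parabolic, and a proper inclusion of parabolic subgroups increases the rank.
\end{itemize}

For $a\in A$, the group $\GG$ is an HNN extension with stable letter $a$. Let $T_a$ be its Bass--Serre tree, whose edge stabilisers are parabolic. An element is hyperbolic in $T_a$ exactly when $a$ occurs in its cyclic reduction. In that case one of its blocks is hyperbolic, and the others fix the axis pointwise.

\begin{lem}\label{lem:powers}
Let $u_1,\dots,u_m$ be conjugates of an irreducible element $u$, let $k_1,\dots,k_m$ be non-zero integers, and let $g\in\GG$. Put $u_{i+m}=gu_ig^{-1}$. If $m>1$, assume that $u_i\ne u_{i+1}$ for all $i$. Then, for all large $n$, the element $z=u_1^{k_1n}\cdots u_m^{k_mn}g$ is non-trivial, and all but one of its blocks are blocks of $g$.
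\end{lem}
\begin{proof}
Choose $a$ so that $u$ is hyperbolic in $T_a$. For a conjugate $v$ of $u$, let $R(v)$ be the pointwise stabiliser of its axis. By (P3), $R(v)$ is parabolic and is the pointwise stabiliser of some finite segment of the axis. Translating by $v$, we see that the same is true of every sufficiently long segment. As $v$ is irreducible, is hyperbolic and normalises $R(v)$, it lies in $R(v)^\perp$ by (P1) and (P2).

The axes of distinct conjugates $v,v'$ have bounded intersection. Otherwise $v'=v^{\pm1}q$ with $q\in R(v)$, and $q=1$ because $v'$ is irreducible. But $hvh^{-1}=v^{-1}$ would give $(vh)^2=h^2$, contrary to uniqueness of roots.

Put $k_{i+m}=k_i$ and $\gamma_i=u_1^{k_1n}\cdots u_{i-1}^{k_{i-1}n}$, and choose $p_i$ on the axis of $u_i$ with $p_{i+m}=gp_i$. The segments $J_i=[\gamma_ip_i,\gamma_{i+1}p_i]$ have length at least $n$, and $zJ_i=J_{i+m}$. If $u_i\neq u_{i+1}$ for all $i$, then the overlap of $J_i$ and $J_{i+1}$, and the distance from the end of $J_i$ to the beginning of $J_{i+1}$, are bounded independently of $n$. So for large $n$ the element $z$ is hyperbolic, and its axis contains all but a bounded part of each $J_i$. This also holds if $m=1$ and $u_1=u_2$, since then $z$ translates the axis of $u_1$.

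The product $z'$ of the elliptic blocks of $z$ fixes the axis of $z$. So it lies in $R(u_1)$ and commutes with $\gamma_2$. It therefore fixes a long part of $\gamma_2^{-1}J_2$ and lies in $R(u_2)$, and so on. Thus $z'\in R=\bigcap_{i\ge1}R(u_i)$. Since $gRg^{-1}\supseteq R$, (P3) shows that $g$ normalises $R$. Each $u_i$ centralises $R$, and so lies in $R^\perp$ as above. Hence $z$ and $g$ belong to $R\times R^\perp$ and have the same component in $R$. The hyperbolic block of $z$ is not in $R$, so this component is $z'$. Now apply (P1).
\end{proof}

The next lemma converts equations in $\GG$ into equations between words.

\begin{lem}[cf.\ \cite{DM}]\label{lem:nf}
One can choose a geodesic word $\nf(w)$ for each $w\in\GG$ so that $\nf(w^{-1})=\nf(w)^{-1}$ and the following holds. If $|xy|=|x|+|y|$, then $\nf(xy)$ is obtained by cutting $\nf(x)\nf(y)$ into boundedly many pieces and permuting them. Two pieces change their order only if their alphabets are disjoint and commute.
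\end{lem}
\begin{proof}
The letters of a geodesic word for $w$ form a partially ordered set whose linear extensions are the geodesic words for $w$. The order is generated by the pairs of letters that are not labelled by distinct commuting generators or their inverses. Define the distance between two linear extensions as the number of pairs which are consecutive in the first but not in the second. This is a metric, and it suffices to bound the distance from $\nf(xy)$ to $\nf(x)\nf(y)$.

We use induction on $|A|$. Fix $a\in A$, and let $c_1<\dots<c_q$ be the letters of $w$ labelled $a^{\pm1}$. For any other letter $p$, put
$$
m_w(p)=\#\{i\mid c_i<p\}+\#\{i\mid c_i\text{ is labelled $a$ and is incomparable with }p\}.
$$
The function $m_w$ is non-decreasing. It is at least $i$ above $c_i$ and less than $i$ below $c_i$. Hence $w=w_0c_1w_1\cdots c_qw_q$, where $w_j$ consists of the letters with $m_w=j$. Set $\nf(w)=\nf(w_0)c_1\nf(w_1)\cdots c_q\nf(w_q)$. Inversion replaces $m_w$ by $q-m_w$, so $\nf$ commutes with it.

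Let $w=xy$. Write $x=x'x''$ and $y=y''y'$, where $x'$ consists of the letters that are $\le$ some $c_i$ of $x$, and $y'$ of the letters that are $\ge$ some $c_i$ of $y$. Then $m_w=m_x$ on $x'$, and $m_w-m_y$ is constant on $y'$. For a letter $p$ of $x''y''$, record whether it is in $x''$ or $y''$, the set of labels of the letters of $x''y''$ that are $\le p$, and the set of labels of those that are $\ge p$. This record determines which $c_i$ lie below and above $p$. So it determines $m_w(p)$, as well as $m_x(p)$ or $m_y(p)$. Along the order the first set grows and the second shrinks. Therefore $x''$ and $y''$ are geodesic products of boundedly many factors, each with a constant record.

Every $w_j$, $x_j$ and $y_j$ is a geodesic product of some of these factors and at most one part of $x'$ or $y'$, and only boundedly many involve any such factor. Apply the induction hypothesis to those that do. It shows that $\nf(xy)$ and $\nf(x)\nf(y)$ are at bounded distance from two words, each obtained by inserting the normal forms of the factors into one and the same list of the letters of $x'$ and $y'$. Two such words are at bounded distance.
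\end{proof}

\section{Algebraic geometry over groups}\label{sec:ag}

The group $\GG$ embeds into some $\SL_d(\BZ)$, see \cite{HsW}. Precomposing with the injective endomorphism that raises the generators to a suitable power, we make all matrices congruent to the identity modulo $3$. We then add, as direct summands, the compositions of this representation with the retractions $\GG\to\GG_S$.

For a finite set $X$, this places $\GG^X$ in an affine space over $\mathbb Q$. \emph{Word maps}, in which we allow constants from $\GG$, are polynomial, and the conditions $w=1$ and $w\in\GG_S$ are Zariski closed. We need two facts.
\begin{itemize}
\item[(A1)] Descending chains of closed subsets of $\GG^X$ stabilise. In particular, every system of group equations is equivalent over $\GG$ to a finite subsystem.
\item[(A2)] For $u\in\GG$ and a polynomial $F$, the function $n\mapsto F(u^n)$ on $\BZ$ either vanishes identically or has finitely many zeros.
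\end{itemize}
The first is Hilbert's basis theorem. For the second, $F(\exp(n\log u))$ is a power series in $n$ converging on $\BZ_3$, so Strassman's theorem applies \cite[Chapter 4]{Cas}.

A \emph{limit group} over $\GG$ is a finitely generated group discriminated by $\GG$, that is, fully residually $\GG$. Fix a non-principal ultrafilter $\UU$ on $\BN$. By (A1), the limit groups over $\GG$ are the finitely generated subgroups of the ultrapower $\GG^\UU$. Blocks and irreducibility in $\GG^\UU$ are defined coordinatewise. Countable subsets of $\BN^\UU$ are bounded. So if each of countably many statements holds for all sufficiently large $\nu\in\BN^\UU$, then they hold simultaneously for all sufficiently large $\nu$.

\section{Group actions on real cubings}\label{sec:cub}

We recall the definitions from \cite[Sections 5--7]{CK}. A \emph{real cubing} is an ultralimit of based CAT(0) cube complexes $C_n$ of bounded width, with rescaled $\ell^1$ metrics. An action of $G$ on it is \emph{essentially free and co-special} if it is faithful, has no global fixed point, and is the limit of actions on the $C_n$ with kernels $K_n\ne G$ such that $G/K_n$ acts freely with special quotient, in the sense of \cite{HW}.

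As in the proof of \cite[Theorem 5.4]{CK}, the bound on the width is understood equivariantly. That is, for some $N$, each quotient admits a local isometry to the standard complex of a partially commutative group, possibly infinitely generated, whose commutation graph has at most $N$ distinct vertex links.

\begin{prop}\label{prop:act}
A non-trivial finitely generated group $G$ acts essentially freely and co-specially on a real cubing if and only if it is a limit group over a finitely generated partially commutative group.
\end{prop}
\begin{proof}
Suppose that $G$ acts. Local isometries of non-positively curved cube complexes are $\pi_1$-injective. Grouping together the vertices with equal links, we see that $G/K_n$ embeds into a graph product of at most $N$ free groups. Being finitely generated, it embeds into the graph product of copies of $F_2$ over the same graph. Let $\GG$ be the free product of the finitely many groups of this form. We obtain homomorphisms $G\to\GG$ with kernels $K_n$. As the limit action is faithful, every $g\ne1$ lies outside $K_n$ for almost all $n$. So these homomorphisms discriminate $G$.

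Conversely, let $\phi_n:G\to\GG$ be a discriminating sequence, so that $\phi_n(g)\ne1$ for each $g\ne1$ and all large $n$. Since $\GG$ is residually torsion-free nilpotent \cite{DK}, there is a non-zero homomorphism $\chi:G\to\BZ$. Let $c_n\ge n$ be an integer bounding the lengths of the $\phi_n$-images of the generators. Let $G$ act through $(\phi_n,c_n\chi)$ on the universal cover of the standard complex of $(\GG*\langle s\rangle)\times\BZ$, with the metric divided by $c_n$. The quotients cover the standard complex, and the generators move the base point boundedly, so the limit action exists and its components are as required. An element with $\chi(g)\ne0$ has no fixed point, and every $g\ne1$ moves the point $(s^{c_n})_n$ by at least $2$.
\end{proof}

\section{Graph towers}\label{sec:towers}

A graph tower over $\GG$ is obtained from $\GG$ by adding finitely many basic, abelian or quadratic floors \cite[Definition 8.2]{CK}. Each stage $\Ts$ comes with an epimorphism $\pi:\HH\to\Ts$ from a partially commutative group, initially the identity of $\GG$.

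We need only the following abelian floor, which has one new generator and, in the terminology of \cite{CK}, only $d$-edges. Choose a subgroup $\KK$ generated by canonical generators of $\HH$ such that $\KK^{\perp\perp}=\KK$ and $\KK^\perp$ is directly indecomposable. Choose a cyclically reduced irreducible element $b\in\KK^\perp$ which is not a proper power. Add to $\HH$ a generator $t$ commuting with $\KK$, and replace $\Ts$ by
$\langle\Ts,t\mid[t,C_\Ts(\pi(b))]=1\rangle$.

We build these floors inside the ultrapower.

\begin{lem}\label{lem:floor}
Let $\Ts<\GG^\UU$ be countable and contain the blocks of all its elements, and let $u\in\Ts$ be irreducible. For all sufficiently large $\nu\in\BN^\UU$, the map $t\mapsto u^\nu$ defines an isomorphism
$$
\langle\Ts,t\mid[t,C_\Ts(u)]=1\rangle\to\langle\Ts,u^\nu\rangle,
$$
and $\langle\Ts,u^\nu\rangle$ contains the blocks of all its elements.
\end{lem}
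\begin{proof}
An element of the HNN extension which is not conjugate into $\Ts$ is conjugate to $t_1^{k_1}\cdots t_m^{k_m}g$, where $m\ge1$, $t_i=h_ith_i^{-1}$ and $g,h_i\in\Ts$. If $m$ is minimal, then the elements $u_i=h_iuh_i^{-1}$ satisfy the hypothesis of Lemma \ref{lem:powers}, because $u_i=u_{i+1}$ implies $t_i=t_{i+1}$. So for large $\nu$ the image of this product is non-trivial, and all but one of its blocks lie in $\Ts$. The last block then lies in $\langle\Ts,u^\nu\rangle$. There are only countably many elements to consider.
\end{proof}

\begin{defn}\label{defn:exp}
An \emph{exponential tower} is a subgroup of $\GG^\UU$ obtained from $\GG$ by finitely many of the extensions described in Lemma \ref{lem:floor}.
\end{defn}

\begin{prop}\label{prop:tower}
Every exponential tower is a graph tower over $\GG$ and is discriminated by $\GG$.
\end{prop}
\begin{proof}
It is discriminated, being a finitely generated subgroup of $\GG^\UU$. We construct $\pi:\HH\to\Ts$ inductively, together with a set $S_y\subseteq A$ for each canonical generator $y$ of $\HH$. We require that $\pi(y)\in\GG_{S_y}^\UU$, and that $S_y\subseteq S_{y'}^\perp$ whenever $y\ne y'$ commute.

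Let $u\in\Ts$ be irreducible. After conjugating, we may assume that $u$ has a cyclically reduced lift to $\HH$. The blocks of the lift are mapped to mutually orthogonal parabolic subgroups, so by (P1) only one of them has a non-trivial image. Thus $u=\pi(b)^k$, where $b$ is cyclically reduced, irreducible and not a proper power. By uniqueness of roots, $C_\Ts(u)=C_\Ts(\pi(b))$.

Let $U$ be the alphabet of $b$, and let $\KK=\langle U^\perp\rangle$. Then $\KK^{\perp\perp}=\KK$ and $b\in\KK^\perp$. If $U^{\perp\perp}$ split into two commuting parts, then $U$ would lie in one of them, and the other would lie in $U^\perp\cap U^{\perp\perp}=\emptyset$. So $\langle\Ts,u^\nu\rangle$ is the floor defined by $\KK$ and $b$. Put $\pi(t)=u^\nu$ and $S_t=\bigcup_{y\in U}S_y$.
\end{proof}

\begin{expl}\label{expl:klein}
Over $F(a,b)$, with $\KK=1$, the definition in \cite{CK} allows a quadratic floor with the relation
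$x_1^2x_2^2u_3^{x_3}u_4^{x_4}=v_1^2v_2^2u_3^{w_3}u_4^{w_4}$.
It does not exclude the choice $u_i=v_j=1$, $w_3=a$, $w_4=b$. This tower has the Klein bottle group as a free factor. Its roots are not unique, so by Proposition \ref{prop:act} it has no essentially free co-special action.
\end{expl}

\section{Word equations and sheets}\label{sec:sheets}

\begin{defn}
A \emph{system} $\Omega$ consists of a finite set $X$ of variables and finitely many equations between non-empty words in $X^{\pm1}$. Each variable $x$ has a \emph{type} $S_x\subseteq A$ and prescribed first and last letters in $S_x^{\pm1}$.

A \emph{solution} $\sigma$ assigns to each $x$ a freely reduced word over $S_x^{\pm1}$ with these first and last letters. The two sides of each equation must become, letter for letter, the same freely reduced word, called the \emph{value} of the equation.

We write $V(\Omega)$ for the set of points of $\prod_x\GG_{S_x}$ which satisfy the equations in $\GG$, and $\bar\sigma\in V(\Omega)$ for the point defined by $\sigma$.
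\end{defn}

A \emph{tower point} is an element $f\in V(\Omega)^\UU$ whose coordinates lie in an exponential tower. The rational polynomials vanishing at $f$ form a prime ideal $I_f$. Let $Z_f\subseteq\GG^X$ be its zero set. If $I_f$ is minimal among the ideals of tower points, we call $Z_f$ a \emph{sheet}. There are countably many sheets. Since a polynomial ring has finite Krull dimension, every $Z_f$ lies in a sheet. A word map $\theta:V(\Omega')\to V(\Omega)$ takes tower points to tower points, and $\theta(Z_f)\subseteq Z_{\theta(f)}$.

\begin{thm}\label{thm:sheets}
For every system there are finitely many sheets whose union contains $\bar\sigma$ for all solutions $\sigma$.
\end{thm}

A \emph{twist} of $\Omega$ is a word $z(X)$ together with a word map $W(X,t)$ with the following properties for all $f\in V(\Omega)$. First, $W(f,1)=f$. Second, $W(f,g)\in V(\Omega)$ whenever $g$ is a product of powers of blocks of $z(f)$. If $g^m=z(p)$ for some $m\ne0$, we say that the points $W(p,g^n)$, $n\in\BZ$, are obtained from $p$ by \emph{twisting}.

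\begin{lem}\label{lem:twist}
Sheets are invariant under twisting.
\end{lem}
\begin{proof}
Let $Z_f$ be a sheet, with $f$ in the tower $\Ts$, and let $u_1,\dots,u_s\in\Ts$ be the blocks of $z(f)$. Adjoin $u_1^{\nu_1},\dots,u_s^{\nu_s}$ to $\Ts$ in turn. By (A2), we can take each $\nu_j$ so large that a polynomial which vanishes at $u_j^{\nu_j}$, and has coefficients in the $\mathbb Q$-algebra generated by the matrix entries of the preceding tower, vanishes at all powers of $u_j$.

Then $f'=W(f,u_1^{\nu_1}\cdots u_s^{\nu_s})$ is a tower point. Replacing $\nu_s,\dots,\nu_1$ successively by an integer $n$, we see that $I_{f'}$ vanishes at $W(f,z(f)^n)$. For $n=0$ this gives $I_{f'}\subseteq I_f$, so $I_{f'}=I_f$ by minimality. Hence, for $F\in I_f$, the polynomial $F(W(X,z(X)^n))$ lies in $I_f$. If $p\in Z_f$ and $g^m=z(p)$, then $F(W(p,g^n))$ vanishes for all $n$ divisible by $m$, and so for all $n$ by (A2).
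\end{proof}

\subsection*{A minimal counterexample}
Suppose that Theorem \ref{thm:sheets} is false. Call $\Omega'$ \emph{smaller} than $\Omega$ if there is a word map $\theta:V(\Omega')\to V(\Omega)$ which is not onto and has a word map $\eta$ as a left inverse. Its image $\{f\mid\eta(f)\in V(\Omega'),\ \theta\eta(f)=f\}$ is closed. So by (A1) there is a counterexample $\Omega$ such that the theorem holds for all smaller systems.

Enumerate the sheets of $\Omega$, and let $Y_n$ be the union of the first $n$. For a smaller system, $\theta$ maps all solutions into a single $Y_k$. Let $\sigma_n$ be a solution of $\Omega$ of least total length subject to $\bar\sigma_n\notin Y_n$.

From now on we drop the index $n$. Statements about $\sigma$ are meant for $\UU$-almost all $n$, so that any choice among finitely many possibilities is independent of $n$.

\begin{defn}
A \emph{descendant} is a system $\Omega'$ with a solution $\sigma'$, together with a substitution $\theta$ of words in its variables for the variables of $\Omega$, such that:
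\begin{itemize}
\item[(D1)] $\theta$ takes solutions of $\Omega'$ to solutions of $\Omega$ without cancellation, takes $\sigma'$ to $\sigma$, and induces a map $V(\Omega')\to V(\Omega)$ which has a word map as a left inverse;
\item[(D2)] the lengths of the words in a solution of $\Omega'$ are determined by those in its image.
\end{itemize}
\end{defn}

The following operations turn descendants into descendants. The first and last letters of new variables are read from $\sigma'$, which prevents cancellation.
\begin{itemize}
\item[(a)] Cut an equation in two at a point where two variables meet on one side. If the point falls inside a variable on the other side, first split that variable everywhere into two of the same type.
\item[(b)] Replace a subword of an equation by a word which another equation declares equal to it, or delete an equation $u=u$.
\item[(c)] Introduce a new variable $x$ with an equation $x=u$. Conversely, use such an equation to substitute $u$ for $x$, provided that the types in $u$ are contained in $S_x$.
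\item[(d)] Shrink the type of a variable to the alphabet of its value.
\end{itemize}

There is one further operation, which need not give a descendant. Suppose that $x$ occurs exactly once in the system, and that the other variables of its equation have types contained in $S_x$. To \emph{eliminate} $x$ is to delete it together with that equation. Finally, a solution $\tau$ is \emph{shorter} than $\sigma'$ if $|\tau(x)|\le|\sigma'(x)|$ for all $x$, with strict inequality for some $x$.

\begin{lem}\label{lem:min}
Let $(\Omega',\sigma')$ be a descendant.
\begin{itemize}
\item[(i)] The map $V(\Omega')\to V(\Omega)$ is bijective.
\item[(ii)] Every variable occurs in some equation. This remains true after any sequence of eliminations.
\item[(iii)] The point $\bar\sigma'$ cannot be obtained by repeated twisting from a shorter solution of $\Omega'$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Otherwise $\Omega'$ is smaller than $\Omega$, and $\bar\sigma_n\in Y_n$ for large $n$. By (i), twists of $\Omega'$ can be regarded as twists of $\Omega$.

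(ii) An eliminated variable is a word in the others, and its type imposes no further condition. So if $x$ occurs in no remaining equation, word maps identify $V(\Omega)$ with $V(\Omega'')\times\GG_{S_x}$, where $\Omega''$ is the remaining system without $x$. The map $f\mapsto(f,1)$ shows that $\Omega''$ is smaller than $\Omega$. As $\sigma'$ restricts to a solution $\sigma''$ of $\Omega''$, we have $(\bar\sigma'',1)\in Y_n$. Multiplying the last coordinate by $t$ is a twist, with $z$ the constant $\bar\sigma'(x)$. Lemma \ref{lem:twist} now gives $\bar\sigma_n\in Y_n$, a contradiction.

(iii) By (D2), the shorter solution maps to a solution of $\Omega$ of smaller total length than $\sigma_n$. This lies in $Y_n$, and hence so does $\bar\sigma_n$.
\end{proof}

\section{Shortening solutions}\label{sec:short}

In this section we reach a contradiction, which proves Theorem \ref{thm:sheets}. We identify the variables and equations of a descendant with their values. Let $N_n$ be the total length of $\sigma_n$, and put $\ell(w)=\lim_\UU|w|/N_n$. This is finite for all the words we shall meet.

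A word is \emph{negligible} if $\ell(w)=0$. It is \emph{periodic} if it has a period of negligible length; in particular, negligible words are periodic. Every descendant has a non-negligible variable. We use the theorem of Fine and Wilf \cite{FW} in the following form: if a word has least period $p$, then so does each of its factors of length at least $2p$.

\subsection{Periodic case}

\begin{lem}\label{lem:per}
Every descendant $\Omega'$ has a non-periodic equation.
\end{lem}
\begin{proof}
Suppose not, and shrink all types to alphabets. By Lemma \ref{lem:min}(ii), some equation $e$ is non-negligible. It is a prefix of $P^\infty$, where $P$ is a negligible word whose length is the least period of $e$. Let $\cE$ be the smallest set of equations which contains $e$ and, with each non-negligible variable it involves, all equations involving that variable. Let $Q$ be the set of these variables.

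By the Fine--Wilf theorem, the equations in $\cE$ are factors of $P^{\infty}$ or of its inverse. In a free group $P$ is not conjugate to $P^{-1}$. So, after inverting some equations and variables, we may assume that all of them are factors of $P^\infty$, and that the variables of $Q$ occur with exponent $+1$.

Equating the $\ell$-lengths of the two sides of each equation in $\cE$ gives a homogeneous integer linear system with the positive solution $(\ell(x))_{x\in Q}$. It therefore has a solution in positive integers $d_x$. For $k=1,2$, deleting $kd_x$ periods from every $x\in Q$ gives a shorter solution $\tau_k$.

Draw each equation of $\cE$ as a circle made of two edge paths, and identify the edges labelled by the same variable of $Q$. We obtain a connected graph, based at the initial vertex of $e$. A long factor of $P^\infty$ determines its position modulo $|P|$. So every path from the base point lifts to a walk along the line $\cdots PPP\cdots$, and closed paths read powers of $P$.

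If a closed path $w$ reads $P^0$, then $w=1$ on $V(\Omega')$. To see this, introduce a variable of type $A$ for each segment into which the stopping points of the walk divide the line. For each step, add the equation expressing its label as a product of these segments. Each segment is a quotient of two prefixes of $w$, so this is a descendant. The relation $w=1$ holds on it, and Lemma \ref{lem:min}(i) applies. In particular, closed paths commute on $V(\Omega')$.

Let $z$ be a closed path reading a non-zero power of $P$ if there is one, and the constant $P$ otherwise. In both cases, all closed paths commute with $z$ on $V(\Omega')$. For $x\in Q$, choose a path $p_x$ from the base point to the initial vertex of $x$. Let $W$ act by
$$
x\mapsto p_x^{-1}t^{d_x}p_x\,x\qquad(x\in Q)
$$
and fix the other variables. If $t$ commutes with all closed paths, then $W$ multiplies both sides of each equation in $\cE$ on the left by the same element. All types occurring in $\cE$ lie in the alphabet of $P$, which is the type of every $x\in Q$. So $(z,W)$ is a twist, by (P1).

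Now $W(\bar\tau_k,P^k)=\bar\sigma'$. Moreover, $z(\bar\tau_k)$ is a power of $P$ whose exponent is an affine function of $k$, non-zero at $k=0$. The exponent is therefore non-zero for $k=1$ or $k=2$. This contradicts Lemma \ref{lem:min}(iii).
\end{proof}

\subsection{Quadratic case}

We use the theorem of Dehn and Lickorish. \emph{In the mapping class group of a compact surface with finitely many marked points, the boundary being fixed pointwise, the Dehn twists about two-sided curves generate a subgroup of finite index.} See \cite[Chapter 4]{FM} for orientable surfaces, and \cite[Corollary 6.4]{St} for non-orientable surfaces of genus at least $3$. In genus $1$ and $2$ the closed surfaces have finite mapping class groups, and the statement follows from the Birman and capping exact sequences. Indeed, two-sided simple loops normally generate the orientation subgroup of $\pi_1$, and pushing a point along such a loop is a product of twists.

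\begin{lem}\label{lem:quad}
No descendant has a non-empty set $Q$ of non-negligible variables of a common type $S$ with the following properties. Each variable of $Q$ occurs exactly twice, and all other variables in the equations involving $Q$ are negligible and have types contained in $S$.
\end{lem}
\begin{proof}
Call these equations \emph{$Q$-equations}, and call the occurrences of other variables in them \emph{coefficients}. By (b) and (c), we may assume that the coefficients are distinct variables. Choose an example with $|Q|$ least, and then with the fewest coefficients.

Take a $Q$-equation $xu=yv$, where $x$ and $y$ are variables or their inverses and $|x|\ge|y|$. If $x$ were a coefficient, cutting at the end of $y$ would reduce the number of coefficients. So $x\in Q^{\pm1}$. We have $y\ne x^{-1}$, since a non-empty reduced word is not its own inverse. Also $y\ne x$, since otherwise we could cancel $x$ and contradict Lemma \ref{lem:min}(ii).

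Substitute $yx$ for $x$ and cancel $y$; this is a combination of (a) and (c). If the new $x$ were empty or negligible, then $y\in Q^{\pm1}$, and we would have an example with a smaller set $Q$. So we obtain an example with the same variables, the same total length of equations, and a shorter solution. This step can be repeated forever. Some system $\Omega'$ therefore occurs infinitely often, with ever shorter solutions $\sigma^1,\sigma^2,\dots$

Take a polygon for each $Q$-equation, and glue the sides labelled by the same variable of $Q$. We obtain a compact surface $\Sigma$ whose boundary consists of the coefficients, and we mark its vertices. The step above draws the diagonal $y^{-1}x$ and erases the edge $x$. Thus all our systems are cell decompositions of the same marked surface. For $i<j$, the substitution expressing $\sigma^i$ through $\sigma^j$ is induced by a homeomorphism which carries one decomposition to the other and fixes $\partial\Sigma$. By the Dehn--Lickorish theorem and the pigeonhole principle, for some $i<j$ this mapping class is a product of Dehn twists.

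A Dehn twist about a curve, represented by an edge path $z$, fixes the coefficients. It inserts a conjugate of $z^{\pm1}$ into the other edges at each crossing. Inserting instead the same conjugates of $t^{\pm1}$ respects the equations and the types, for any $t\in\GG_S$ commuting with $z$. So Dehn twists are twists in our sense, and $\bar\sigma^i$ is obtained from $\bar\sigma^j$ by repeated twisting. This contradicts Lemma \ref{lem:min}(iii).
\end{proof}

\subsection{General case}\label{sec:general}

For a descendant, let $\cF$ be the family of subsets of $A$ contained in the alphabet of some non-periodic equation. Fix a descendant for which $\cF$ is minimal under inclusion. By Lemma \ref{lem:per}, $\cF$ is non-empty. Let $S$ be a maximal member. A word over $S^{\pm1}$ is \emph{small} if it is periodic or its alphabet is not all of $S$. Factors of small words are small.

\begin{defn}
A \emph{diagram} is a descendant of the following form. Its variables are \emph{outer variables} and \emph{items}. The items have type $S$ and are arranged as consecutive segments of a line. The equations are of two kinds.
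\begin{itemize}
\item \emph{Outer equations} involve only outer variables. Each is periodic or has its alphabet in $\cF\setminus\{S\}$.
\item The other equations are grouped into \emph{bands}. A band is an equality of reduced words, recorded as the list of equations obtained by cutting it at some points. One side is a non-empty interval $\mu$ of items, called a \emph{base}. The other side is either $\bar\mu^{\pm1}$, for a second base $\bar\mu$, or a small word in outer variables with types contained in $S$. In the latter case $\mu$ is a \emph{coefficient base}.
\end{itemize}
Each base belongs to one band, but several bases may occupy the same interval.
\end{defn}

By the minimality of $\cF$, every diagram has at least one item.

To see that diagrams exist, shrink all types in our descendant to alphabets. Lay the non-periodic equations with alphabet $S$ end to end. Take as items the segments into which the ends of the variables, on both sides, divide them. Each occurrence of a variable then spans an interval. If the variable is small, equate this interval with it by a coefficient band. Otherwise it has type $S$ and, as $S$ is maximal, it occurs in none of the other equations. In this case substitute for it the interval of its first occurrence, and join that interval to each further occurrence by a band. Conditions (D1) and (D2) hold because each item is a quotient of two prefixes of sides of an old equation.

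Two combinations of (a)--(c) take diagrams to diagrams.
\begin{itemize}
\item \emph{Transfer.} Let a base $\lambda$ lie in a base $\mu$ of another band. Cut the band of $\mu$ at the ends and the cutting points of $\lambda$, and replace $\lambda$ by the corresponding part of the other side. If $\mu$ is a coefficient base, then $\lambda$ ceases to be a base, and its band becomes a coefficient band or a list of outer equations.
\item \emph{Erasing.} Let an interval $J$ of a base $\mu$ overlap no other base. Cut the band at the ends of all items of $J$, and remove these items by (c). The band loses the part corresponding to $J$, and may fall into two bands.
\end{itemize}

The points which are interior to no base divide the line into \emph{sections}. The \emph{complexity} $c$ is the sum over all sections of $\max(0,k-2)$, where $k$ is the number of bases in the section. A diagram is \emph{full} if every item lies in at least two bases.

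\begin{lem}\label{lem:full}
Every diagram can be made full without increasing the complexity.
\end{lem}
\begin{proof}
We erase intervals $J$ of a base $\mu$ which are maximal among those overlapping no other base. If $J$ is in the middle of $\mu$, the section splits in two. Each part has at least two bases, and together they have one more than before. This lowers $c$ by one, which pays for the splitting of $\bar\mu$. In the other cases no base is split. So $c$ does not increase, and we need only show that the erasing can be brought to an end.

In a copy of the original diagram, eliminate items for as long as possible, say $h_1,\dots,h_r$ with the equations $e_1,\dots,e_r$. By Lemma \ref{lem:min}(ii), each remaining item occurs at least twice in the remaining equations.

Return to the diagram, and regard the letters on the line as the vertices of a graph. Each position in a band gives an edge, which has only one end if the band is a coefficient band. Erasing removes vertices of degree one together with their edges. Call the edge given by $e_j$ at a letter of $h_j$ the \emph{own edge} of that letter. An edge is the own edge of at most one letter.

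By induction on the number of erasures, only own edges disappear, each together with its owner. Indeed, as long as this is so, the letters of the remaining items keep two edges from the remaining equations, and every other surviving letter keeps its own edge. In particular, no letter ever has degree zero.

Since $h_j$ occurs only in $e_1,\dots,e_j$, the degree of a surviving letter of $h_j$ can change only when letters of $h_1,\dots,h_{j-1}$ are erased. For $j=1,\dots,r$ in turn, erase the intervals $J$ which contain letters of $h_j$. After stage $j$, no letter of $h_1,\dots,h_j$ ever has degree one again. So during each stage the degrees in $h_j$ are constant, and finitely many erasures suffice. The final diagram is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheets}]
Choose a full diagram with least complexity, and then with the least number $b$ of bases. For a full diagram with $s$ sections, $c=b-2s$. Let the \emph{carrier} $\mu$ be a longest base beginning at the left end of the line.

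\emph{Step 1: the transformation.}
The bases $\mu$ and $\bar\mu$ cannot overlap with opposite orientations, since the overlap would be a reduced word equal to its inverse. Nor can they coincide. If they did, the band would consist of trivial equations and could be deleted. Its section contains a third base by Lemma \ref{lem:min}(ii), so $c$ would drop, contrary to Lemma \ref{lem:full}.

If $\mu$ is small and is not a coefficient base, make $\mu$ and $\bar\mu$ coefficient bases by introducing an outer variable for each equation of their band. Let $p$ be the leftmost point at which a base not contained in $\mu$ begins, or the right end of $\mu$ if this comes first. Transfer all other bases contained in $\mu$, and erase the part of $\mu$ to the left of $p$. By fullness, at least one transferred base began at the left end.

The result is full. Indeed, the bases which were not transferred cover everything to the right of $p$ twice, and the part lost by $\bar\mu$ is covered by transferred bases. The number $b$ does not increase. The number $s$ drops only if $\mu$ is a whole section; then it drops by at most one, while at least two bases disappear. So $c$ does not increase, and by minimality no base disappears. In particular, the carrier was not small.

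The transformation can therefore be repeated forever, always with the same set of bases, and the carrier is never small. We now measure lengths and positions by $\ell$. Let $o_k$ be the left end of the line at step $k$, and let $o_\infty=\lim o_k$. Lengths of bases never increase. Call a base \emph{short} if its length tends to $0$, and \emph{long} otherwise. Choose $\varepsilon>0$ less than all lengths of long bases.

\emph{Step 2: long bases are carriers only finitely often.}
At a step $k$ with a long carrier $\mu$, let $\delta_k$ be the distance from $o_k$ to the beginning of $\bar\mu$. If $\delta_k<\varepsilon/2$, then $\mu$ overlaps $\bar\mu$, so its least period has length at most $\delta_k$. Its later values are factors, up to inversion, of length greater than $\varepsilon$, and so have the same least period. If $\delta_k\to0$ along infinitely many steps with carrier $\mu$, this period is negligible. Then the carrier is small, which is impossible. So there is $\delta>0$ with $\delta_k\ge\delta$ for all late steps with a long carrier.

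Consider only steps so late that $o_\infty-o_k$ and the lengths of all short bases are less than $\delta/2$. Call a base \emph{far} if it begins beyond $o_\infty+\delta/2$. A short carrier contains no far base, and a long carrier makes all transferred bases far. Erasing never moves the beginning of a base to the left. So far bases remain far, and every step with a long carrier increases their number. There are thus only finitely many such steps.

\emph{Step 3: the length count.}
Take $k$ so large that all carriers from step $k$ on are short and have length less than $\varepsilon$. Then long bases no longer move, so they begin at or after $o_\infty$. Each step reduces the total length of the short bases by twice the advance of the left end, and this total tends to $0$. At step $k$ it therefore equals $2(o_\infty-o_k)$. The short bases cover $[o_k,o_\infty]$ at least twice. Hence, up to negligible parts, they cover it exactly twice and cover nothing else.

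Let $Q$ be the set of non-negligible items lying in short bases at step $k$. It is non-empty, because the carrier is not negligible. Each item of $Q$ lies in exactly two bases, both short, and so occurs exactly twice in the equations. Coefficient bases never change length, so the short ones are negligible. Thus the equations involving $Q$ belong to bands with two short bases. They contain only items of $Q$ and negligible items, all of type $S$. This contradicts Lemma \ref{lem:quad}.
\end{proof}

\section{Limit groups are subgroups of graph towers}\label{sec:end}

\begin{thm}\label{thm:embed}
Every limit group $G$ over $\GG$ embeds into an exponential tower over $\GG$.
\end{thm}
\begin{proof}
Let $\phi_n:G\to\GG$ be a discriminating sequence. By (A1), there are finitely many generators and finitely many relations of $G$ such that every solution of these relations in $\GG$ defines a homomorphism $G\to\GG$. Adding generators, we may assume that all these relations have the form $y_1y_2y_3=1$. The Cayley graph of $\GG$ is a median graph. So for each relation there are geodesic factorisations $\phi_n(y_i)=p_ip_{i+1}^{-1}$, with indices modulo $3$.

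Apply Lemma \ref{lem:nf} to each factorisation, cutting also between the two factors. Take a variable for each of the words $\nf(\phi_n(y))$ and $\nf(p_i)$, and for each piece, omitting empty words. Give it the alphabet of that word as its type, and the same first and last letters. Take the equations which express $\nf(\phi_n(y_i))$, $\nf(p_i)$ and $\nf(p_{i+1})^{-1}$ as products of pieces. Only finitely many systems arise in this way. After passing to a subsequence, all the $\phi_n$ therefore come from solutions $\sigma_n$ of one system $\Omega$.

Pieces which change their order have commuting types. So the equalities $y_i=p_ip_{i+1}^{-1}$ hold on $V(\Omega)$, and every point of $V(\Omega)$ defines a homomorphism $G\to\GG$.

By Theorem \ref{thm:sheets}, infinitely many $\bar\sigma_n$ lie in one sheet $Z_f$. The tower point $f$ defines a homomorphism from $G$ to an exponential tower. If $g$ is in its kernel, then the polynomial equations expressing $g=1$ belong to $I_f$. So $\phi_n(g)=1$ for infinitely many $n$, and hence $g=1$.
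\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (1) and (2) are equivalent by Proposition \ref{prop:act}. Theorem \ref{thm:embed} and Proposition \ref{prop:tower} show that (2) implies (3) and that (3) implies (4). Finally, (4) implies (2), because discrimination passes to subgroups.
\end{proof}

\end{document}
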